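# Hopping mobility in partially ordered organic films: Exact low temperature laws for the effects of field, temperature and morphology

Claude

*Autonomous unpublished manuscript*

## Abstract

The low temperature mobility ($\mu$) of the three-dimensional Gaussian disorder model with embedded ordered regions is determined rigorously. The result holds for Miller–Abrahams hops of any fixed range and for all fields from the end of the ohmic regime to beyond saturation. At fixed field, $\ln\mu$ consists of three explicit terms, proportional to $T^{-2}$, $T^{-3/2}$ and $T^{-1}$, and a remainder of lower order. None of the three depends on the concentration of ordered regions, as long as it is below 100%, or on the mean and width of their density of states (DOS). The slope of $\ln\mu$ Vs. $E^{1/2}$ is negative in this limit and varies as $T^{-3/2}$. At higher fields the mobility passes through a minimum and then rises exponentially, up to a saturation field that is found in closed form.

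## Introduction

Organic films usually contain crystallites or aggregates inside an amorphous host, and their effect on transport is mostly discussed within the Gaussian disorder model (GDM) [1,2]. Raj Mohan, Joshi and Singh [3] simulated a GDM lattice containing cuboids with a narrow DOS. They found that the cuboids raise the mobility and lower the saturation field, and attributed this to a smaller effective disorder. They also found that both $\ln\mu$ and the slope of $\ln\mu$ Vs. $E^{1/2}$ follow $1/T^2$, whereas another inhomogeneous lattice had given $1/T$ at zero field [4].

In three dimensions the field dependence is known from numerical fits, such as those of [1,5,6], and from effective temperature arguments [7]. Percolation scaling describes the zero field mobility [8]. Exact solutions exist for chains [9], including the positive $T^{-3/2}E^{1/2}$ law for dipolar correlations [10]. Rigorous work covers Mott's law at zero field [11], biased hopping in one dimension [12], and the positivity of the speed among biased random conductances [13]. The closest physical idea is due to Nguyen and Shklovskii [14], developed further in [15]. For randomly placed sites of equal energy, they argued that the velocity is set by a rare optimal trap, entered along a chain of sites. We know of no earlier derivation with controlled errors of the field dependence of the three-dimensional GDM, with or without ordered regions.

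In this study we give such a derivation for the model of [3], in thick and wide films. We identify the optimal trap and prove that no other arrangement of site energies delays the carrier more, to the stated accuracy.

At fixed field and $T\to0$, with host disorder $\sigma$, lattice constant $a$, carrier charge $q$ and hopping range $Ra$, the outcome is

$$\ln\mu=-\frac12\Big(\frac{\sigma}{k_BT}\Big)^2-\frac{2\sqrt{2R}}{3}\Big(\frac{\sigma}{k_BT}\Big)^{3/2}\Big(\frac{qEa}{\sigma}\Big)^{1/2}+\kappa R\,\frac{qEa}{k_BT}+o(1/T),\tag{1}$$

where $\kappa=(2R+1)^3-5/2$. This is one limit of a formula that is uniform in the field. It establishes the $1/T^2$ law for $\ln\mu$ with its exact coefficient. It also shows that the $1/T^2$ law for the slope and the picture of a reduced effective disorder both fail at low enough temperature.

## Calculation procedure

We measure energy in units of $\sigma$, length in units of $a$ and time in units of the inverse attempt frequency. Put $\beta=\sigma/k_BT$, $F=qEa/\sigma$ and $t_+=\max(t,0)$.

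The sites $x=(x_\perp,z_x)$ form a cubic lattice with $z_x\ge0$ and a periodic $W\times W$ cross section. The unit vector $\hat z$ points downstream, along the field. Distances are taken in the maximum norm, and distinct sites within distance $R$ are *neighbours*. A layer of the hopping cube has $n=(2R+1)^2$ sites. The $7\times7\times7$ cube of [3] has $R=3$. With $U_x=\varepsilon_x-Fz_x$, the Miller–Abrahams rate [2] between neighbours is

$$\nu_{xy}=w_{xy}\,e^{-\beta(U_y-U_x)_+},\tag{2}$$

where $w_{xy}$ is the overlap factor $\exp(-2\gamma a\times\text{Euclidean distance})$. The total rate out of a site is at most a constant $\Lambda$.

Given the morphology, the energies $\varepsilon_x$ are independent Gaussians. Host sites have mean 0 and width 1. Ordered sites have mean $m$ and width $s$, with $0<s<1$. We assume two things about the random morphology.

- The phases in two sets at distance greater than $D$ are independent.
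- Any finite set $S$ is entirely host with probability at least $(1-p)^{|S|}$, where $p<1$.

Both hold for Poisson distributed cuboids of bounded size that cover a fraction $p$ of the sites. The case $p=0$ is the ordinary GDM.

A carrier starts at the origin and is absorbed on reaching $z\ge L$. As in [3], its transit time is averaged over trajectories and lattices. Calling this average $\tau$, we set $v=L/\tau$ and $\mu=v/F$.

Throughout, $\beta$ is large and $1/\beta\le F\le\beta^2$. Positive constants $C,c$ depend only on $R,\gamma a,m,s,D$. We write

$$\ell=1+\sqrt{\beta/F},\qquad \Delta=\ell\,(\ln\beta)^{3/2},\qquad M=6\sqrt{\ln\beta},\qquad r=\lceil\beta^3\rceil .$$

Since $\beta F\ge1$, we have $M^2(\ell+M/F)\le C\Delta$. In either phase,

$$\langle e^{\lambda\varepsilon}\rangle\le Ce^{\lambda^2/2},\qquad P(\pm\varepsilon\ge t)\le Ce^{-t_+^2/2},\qquad P(t\le\varepsilon\le t+1/\beta)\ge e^{-CM^2},\tag{3}$$

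where $\lambda$ is real and the last bound is for $|t|\le2M$.

We use the standard electrical description of a reversible walk [16]. Put $\pi_x=e^{-\beta U_x}$, give each bond the conductance $c_{xy}=w_{xy}e^{-\beta\max(U_x,U_y)}$, and ground the sites with $z\ge L$. Let $g(x,y)=g(y,x)$ be the voltage at $y$ when unit current enters at $x$. In a fixed lattice:

- The mean time spent at $x$ by a carrier started at $y$ is $G(y,x)=g(y,x)\pi_x$.
- $g(y,x)=P_y(\text{visit }x)\,g(x,x)$, so $g(y,x)\le\min\{g(x,x),g(y,y)\}$.
- $g(x,x)$ is at most the resistance of any path from $x$ to ground. It is at least the inverse conductance of any cut separating $x$ from ground, so $g(x,x)\ge1/(\Lambda\pi_x)$.

Call a site $u$ *$t$-clear* if $\varepsilon_{u+j\hat z}\le t+Fj/2$ for all $j\ge0$. Using the straight path downstream,

$$g(u,u)\le CQ(u),\qquad Q(u):=\sum_{j\ge0}e^{j/4+\beta U_{u+j\hat z}},\qquad Q(u)\le Ce^{\beta(t-Fz_u)}\ \text{ if $u$ is $t$-clear}.\tag{4}$$

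For a set $K$, let $K^+$ be $K$ together with its neighbours. "Visited" always means visited before absorption. Let $N$ be the mean number of distinct visited sites. In Lemmas 1–3 and in the upper bound on $\tau$, the morphology is fixed and arbitrary.

**Lemma 1.** *Let $K$ be a finite set of lattice vectors, and let $\Xi_x\ge0$ depend only on the energies in $K_x=x+K$. Then*

$$\sum_x\big\langle \mathbf 1\{K_x\text{ is visited}\}\,\Xi_x\big\rangle\le C|K|\,N\sup_x\langle\Xi_x\rangle .$$

*Proof.* Until the carrier enters $K_x^+$, its rates involve no energy in $K_x$. The event that $K_x^+$ is visited is therefore independent of $\Xi_x$. Each visited site belongs to $K_x^+$ for at most $C|K|$ values of $x$. ∎

## Results and Discussions

For real $h$ and an integer $k\ge0$, define

$$I_k(h)=\frac12\Big[n\sum_{j=-k-R}^{R}(h+jF)_+^2-\sum_{j=-k}^{0}(h+jF)_+^2+\sum_{i\ge2}\big(h-(k+iR)F\big)_+^2\Big],\tag{5}$$

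$$I(h)=\min_{k\ge0} I_k(h),\qquad \Phi=\Big(\frac{\beta^2}{2}+\max_h\,[\beta h-I(h)]\Big)_+ .\tag{6}$$

**Theorem.** *There are constants $\beta_0$ and $C$ such that, for $\beta\ge\beta_0$, $1/\beta\le F\le\beta^2$, $W\ge\beta^4$ and $L\ge\max(e^{\beta^2},\ln W)$,*

$$-C\Delta\ \le\ \ln\mu+\Phi\ \le\ C\Delta+C\ell\,\ln\frac1{1-p}.\tag{7}$$

Equation (5) is the statistical cost of the following trap. A deep site lies at the downstream end of a *pocket*, a column of $k+1$ sites. All neighbours of the pocket are raised to the level $U\ge h$ and form a *cage*. A single *ridge* of sites, spaced by $R$ and also raised to the level $h$, runs upstream until ordinary sites have that level. The ridge needs no walls. Downhill rates do not depend on the energy drop, so the carrier stays on the ridge with probability bounded below at each hop, and it enters the cage without activation.

The layers $j\ge1$ in (5) contribute at least $I(0)$ when $h\ge0$. The other layers descend from 0 with gaps of at most $R$, so they contribute at least $\frac12\sum_{i\ge0}(h-iRF)_+^2$. Hence

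$$I(h)\ge I(0)+\frac{h^3}{6RF}\qquad(h\ge0).\tag{8}$$

The maximum in (6) is thus attained at some $h\le\sqrt{6R\beta F}$. The minimum is attained at some $k\le\lceil h_+/F\rceil$, since $I_k$ is constant from there on.

As $|\ln F|\le2\ln\beta$, it suffices to prove (7) with $v$ in place of $\mu$. We first show that the carrier often meets unexplored material, and that it does not visit too many sites.

Let $\Omega_x$ be the tube of sites $u$ with $|u_\perp-x_\perp|\le R+D$ and $z_x\le z_u\le z_x+2r$. Call a site $x$ with $z_x<L$ an *entrance* if the origin is outside $\Omega_x^+$, the set $\Omega_x^+$ is visited, and its first visited site $Y$ satisfies $z_Y\le z_x+r$ and $\varepsilon_Y\ge-M$.

This event and the position $Y$ do not involve the energies in $\Omega_x$. At an entrance we can fix a neighbour $x^*\in\Omega_x$ of $Y$, depending only on $x$ and $Y$, with $z_Y<z_{x^*}\le z_x+r+1$. Let $N_e$ be the mean number of entrances.

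**Lemma 2.** $N_e\ge N/2-Cr$.

*Proof.* The origin lies in $\Omega_x^+$ for at most $Cr$ sites $x$. Any other visited site $x$ that is not an entrance satisfies one of the following.

(a) Some visited site of $\Omega_x^+$ has energy below $-M$ or is not $M$-clear.

(b) $\varepsilon_x\ge-M$, and $x$ is visited after an $M$-clear site $y\in\Omega_x^+$ with $z_y>z_x+r$.

By Lemma 1 with $K=\{0,j\hat z\}$ and by (3), the mean number of sites in case (a) is at most

$$CrN\sum_{j\ge0}e^{-(M+Fj/2)^2/2}\le C\beta^{-14}N .$$

In case (b), Eq. (4) gives

$$P_y(\text{visit }x)\le g(y,y)/g(x,x)\le Ce^{2\beta M-\beta Fr}\le Ce^{2\beta M-r}.$$

The mean number of these sites is thus at most $CrNe^{2\beta M-r}$. For large $\beta$ the two bounds add up to less than $N/2$. ∎

**Lemma 3.** $N\le e^{C\Delta}L$.

*Proof.* Call $u$ *free* if it is $\varepsilon_u$-clear. Then $\pi_u\le C/Q(u)$ by (4). We first count the visited free sites by an entropy production estimate. Put

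$$V_u=g(0,u),\qquad \delta^{-1}=\sum_{z_u<L}\pi_u,\qquad f=\sqrt{V+\delta}-\sqrt\delta .$$

Kirchhoff's law gives $\sum_{\rm bonds}c_{xy}(V_x-V_y)(\phi_x-\phi_y)=\phi_0$ for any $\phi$ that vanishes on the ground. Take $\phi=\ln(1+V/\delta)$ and use $(\sqrt A-\sqrt B)^2\le\frac14(A-B)\ln(A/B)$. This yields

$$\mathcal E:=\sum_{\rm bonds}c_{xy}(f_x-f_y)^2\le\tfrac14\ln(1+V_0/\delta).$$

Let $u_j=u+j\hat z$. Since $f$ vanishes on the ground, the Cauchy–Schwarz inequality gives

$$f_u^2\le CQ(u)\sum_{j\ge0}e^{-j/4}\,c_{u_ju_{j+1}}(f_{u_j}-f_{u_{j+1}})^2 .$$

Hence $\sum_u f_u^2/Q(u)\le C\mathcal E$. Also $V\le2f^2+\delta$ and $P_0(\text{visit }u)\le\Lambda\pi_uV_u$, so

$$\sum_{u\ \rm free}P_0(\text{visit }u)\le C\,[1+\ln(1+V_0/\delta)].$$

By (3) and (4), $\langle V_0/\delta\rangle\le CW^2Le^{\beta FL+\beta^2}$. By Jensen's inequality, the mean number of visited free sites is at most $C\beta^3L$.

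Next, at an entrance $x$, impose

$$-M-1\le\varepsilon_{x^*}\le-M,\qquad \varepsilon_{x^*+j\hat z}\le-M-1+Fj/2\quad(1\le j<r).$$

All these sites lie in $\Omega_x$. The conditions with $Fj/2\ge2M+1$ hold together with probability at least $1/2$. There are at most $C(1+M/F)$ others, each of probability at least $e^{-CM^2}$. When all of them hold, the hop $Y\to x^*$ is downhill and occurs next with probability at least $c$. The whole event therefore has conditional probability at least $e^{-C\Delta}$.

On this event $x^*$ is the site of absorption, or a visited free site, or a visited site with $\varepsilon_{x^*+j\hat z}>Fj/4$ for some $j\ge r$. By Lemma 1, the mean number of sites of the last kind is at most

$$CN\sum_{j\ge r}e^{-F^2j^2/32}\le e^{-\beta^3}N.$$

Each site serves as $x^*$ for at most $Cr$ entrances. Absorbing this factor in $e^{-C\Delta}$, we obtain

$$e^{-C\Delta}N_e\le1+C\beta^3L+e^{-\beta^3}N .$$

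Now $N$ is finite and $\Delta\le2\beta(\ln\beta)^{3/2}$, so Lemma 2 completes the proof. ∎

**Upper bound on the transit time.** We have $\tau=\sum_x\langle G(0,x)\rangle$. Fix $x$ and measure $z$ from $x$, so that $U_x=\varepsilon_x$. This shift does not change $G$.

Let $B$ be the box of sites with $|u_\perp-x_\perp|\le Rr$ and $|z_u|\le r$, so that $|B|\le C\beta^9$. Its *front* consists of its sites with $z>r-R$. Its *rim* consists of its sites that have a neighbour outside $B$. For a level $h$ we use the following terms.

- A site is *high* if $U\ge h$, and *low* otherwise.
- A site of $B$ is *drained* if a path of low sites in $B$, including that site, joins it to the front.
- Layer $j$ and its sites are *costly* if $h+jF>M$, and *cheap* otherwise.
- The level $h$ is *holding* if a path of undrained sites in $B$, possibly of zero length, leads from $x$ to the rim or to a cheap layer.

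Suppose $h$ is not holding. A carrier going from a rim site $y$ to $x$ must then meet a drained site. Hence $g(y,x)\le\max g(u,u)$, the maximum being over drained $u$. From such a site we follow a low path to the front and then go straight downstream. This gives

$$G(y,x)\le Ce^{-\beta\varepsilon_x}\Big(|B|e^{\beta h}+\sum_{u\in\Gamma}e^{\beta U_u}\Big),\tag{9}$$

where $\Gamma$ consists of all sites with $z>r-R$ in the columns through $B$.

Restrict $h$ to the grid $-\beta+i/\beta$, $i=0,1,2,\dots$, and use in (9) the least grid level that is not holding. Either this level is $-\beta$, or the preceding one is holding. So for this level

$$e^{\beta(h-\varepsilon_x)}\le e^{-\beta^2-\beta\varepsilon_x}+e\,\Theta_x,\qquad \Theta_x=\sum_{h'\ \rm holding}e^{\beta(h'-\varepsilon_x)} .\tag{10}$$

**Lemma 4.** $\langle\Theta_x\rangle\le e^{\Phi+C\Delta}$.

*Proof.* The levels at which $x$ is high contribute a geometric sum bounded by $C$. When $x$ is low, whether $h$ is holding depends only on the other energies. Call this event $Z_h$. By (3),

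$$\langle\Theta_x\rangle\le C+C\sum_he^{\beta^2/2+\beta h}P(Z_h).\tag{11}$$

On $Z_h$ the site $x$ is undrained, so one of the $r$ sites straight ahead of it is high. Thus $P(Z_h)\le Cre^{-h_+^2/2}$, and the levels $h>4\beta$ contribute at most 1 to (11). For the other levels we prove

$$P(Z_h)\le e^{-5\beta^2}+\exp\big[-I(h)+\lambda h_++C\Delta\big],\qquad\lambda=C(\ln\beta)/F.\tag{12}$$

We will use that the terms of (5) in cheap layers add up to at most $CM^2(1+M/F)\le C\Delta$.

*Case $h\le M$.* Starting at $x$, move repeatedly to a low neighbour with larger $z$. This path stays in $B$ and cannot reach the front. It therefore stops at a site with $z\ge0$ whose $nR$ downstream neighbours are all high. Summing over the position of that site,

$$P(Z_h)\le C|B|\exp\Big[-\frac n2\sum_{j=1}^R(h+jF)_+^2\Big].$$

All layers $j\le0$ are cheap, so the right side is at most $e^{-I_0(h)+C\Delta}$. This proves (12) in this case.

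*Case $M<h\le4\beta$.* Let $b=\lceil5\beta^2\rceil$. A costly site is high with probability at most $C\beta^{-18}$. The probability that $B\setminus\{x\}$ contains $b$ or more costly high sites is therefore at most $(C\beta^{-9})^b\le e^{-5\beta^2}$. Assume from now on that it contains fewer.

Let $u$ be a costly undrained site. Its column contains a costly high site of $B$, since otherwise $u$ would drain straight ahead. Its layer also contains a high site of $B$. Otherwise $u$ could move within the layer to a column without costly high sites and drain there.

A connected set of costly undrained sites containing $x$ thus occupies fewer than $b$ columns and fewer than $b$ layers. It stays within distance $Rb$ of $x$, far from the rim. Consequently the path that makes $h$ holding reaches a cheap layer before it can reach the rim. In particular, all costly layers lie inside the film.

Let $\Pi$ be the connected component of $x$ among the costly low sites of $B$. Its sites are undrained, so it is also far from the rim. Every costly neighbour of $\Pi$ outside $\Pi$ is high. Let $-k\le0$ and $t\ge0$ be the extreme layers of $\Pi$. Then $k\le h/F$, and we find the following distinct high sites.

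1. Each of the layers $t+1,\dots,t+R$ contains $n$ high neighbours of $\Pi$. So does each costly layer among $-k-R,\dots,-k-1$.
2. Each layer from $-k$ to $0$ contains at least $n-1$ high sites. If $\Pi$ misses the layer, it has a site within $R$ layers of it, and that site has $n$ high neighbours there. If $\Pi$ meets the layer, apply the inequality $|A+A'|\ge|A|+|A'|-1$ for finite subsets of $\mathbb Z^2$ to the section of $\Pi$ and the $(2R+1)\times(2R+1)$ square.
3. Suppose $i\ge2$ and layer $-k-iR$ is costly. Before reaching a cheap layer, the holding path visits one of the $R$ layers from $-k-iR$ to $-k-(i-1)R-1$. That layer contains a high site.

Thus every costly term of $I_k(h)$, counted with its multiplicity, is matched to its own high site, in the same layer or further downstream. These sites form a set $S\subset B\setminus\{x\}$ with

$$|S|\le C(1+h/F),\qquad\frac12\sum_{u\in S}(h+Fz_u)^2\ge I(h)-C\Delta .$$

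By (3), any one such set is entirely high with probability at most $C^{|S|}e^{-I(h)+C\Delta}$. There are at most $|B|^{C(1+h/F)}$ such sets. This proves (12).

Finally put $h_1=\sqrt{6RF(\beta+\lambda)}$. For $h>h_1$, Eq. (8) gives $\beta h+\lambda h-I(h)\le-I(0)$, which is at most the maximum in (6). For $h\le h_1$ we have $\lambda h_+\le\lambda h_1\le C\Delta$. There are at most $C\beta^2$ grid levels up to $4\beta$, so (11) and (12) give the lemma. ∎

If the origin is outside $B$, the carrier enters $B$ through the rim. Then $G(0,x)$ is at most the probability of visiting $B$ times the right side of (9). We sum over these $x$ and apply Lemma 1.

- By (10) and Lemma 4, the first term of (9) contributes at most $Ne^{\Phi+C\Delta}$.
- For the second term we treat each $u\in\Gamma$ separately, with $K_x=B\cup\{u\}$. Since $\langle e^{\beta(U_u-\varepsilon_x)}\rangle\le Ce^{\beta^2-z_u}$ and $z_u>r-R$, the total is at most $N$.

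The origin lies in $B$ for at most $C\beta^9$ sites $x$. Each contributes at most $C\langle\pi_xQ(x)\rangle\le Ce^{\beta^2}\le CL$. With Lemma 3 we conclude that $\tau\le Le^{\Phi+C\Delta}$ for every morphology. This is the left inequality in (7).

**Lower bound on the transit time.** The carrier needs at least $L/R$ hops, so $\tau\ge L/(R\Lambda)$. This settles the case $\Phi=0$.

Suppose $\Phi>0$, and take optimal $h$ and $k$ in (6), with $k\le\lceil h_+/F\rceil$. Then $h_+^2/2\le I(h)<\beta^2/2+\beta h$. It follows that $-\beta/2<h<3\beta$ and $I(h)<7\beta^2/2$.

Consider the entrances made before the carrier first reaches $z\ge L-3r$. By that time it has visited at least $(L-3r)/R$ sites. By Lemma 2 applied to this shorter film, the mean number of these entrances is at least $L/(4R)$. Their tubes lie in $z<L$.

At each such entrance $x$ we prescribe a route inside $\Omega_x$. It goes from $Y$ to $x^*$ and then makes $R+D+1$ further hops. Each of these increases $z$ by one, and together they bring the route to the axis of the tube. Call this part the *approach*.

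Let $i_0$ be the least $i\ge1$ with $(k+iR)F\ge h+M$. Place the trap $X$ on the axis, $k+i_0R$ layers beyond the end of the approach, and measure $z$ from $X$. The route continues along the axis through the layers

$$-(k+i_0R),\ \dots,\ -(k+2R),\ -(k+R),\ -k,\ -k+1,\ \dots,\ 0 .$$

The first $i_0$ of these sites form the ridge, and the last $k+1$ form the pocket. The cage consists of the neighbours of the pocket. We require $t_u\le\varepsilon_u\le t_u+1/\beta$, with the following targets.

| Site $u$ | Target $t_u$ |
|---|---|
| Approach, and pocket other than $X$ | $-M$ |
| Ridge | $\max(h+Fz_u,-M)$ |
| Cage, other than its ridge site | $(h+Fz_u)_+$ |
| Trap $X$ | $-\beta$ |

The first ridge site is the last approach site, and both rules give it the target $-M$. There are at most $C(\ell+M/F)$ prescribed sites. The positive targets are exactly the nonzero terms of (5), so the sum of their squares is $2I(h)$, and each is below $3\beta$.

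We also require that $X$ and the sites with positive target be host sites. There are at most $C\ell$ of them. They lie further than $D$ from the outside of $\Omega_x$, because the route is much shorter than $r$. Their phases are therefore independent of the phases and energies outside $\Omega_x$, and of the history up to $Y$.

A host site meets a target $|t|\le3\beta$ with probability at least $c\beta^{-1}e^{-t^2/2}$. The remaining targets lie in $[-M,0]$ and are covered by (3). Given the history, the entire arrangement has probability at least

$$(1-p)^{C\ell}\exp\big[-\beta^2/2-I(h)-C\Delta\big].\tag{13}$$

In this arrangement $U$ rises by at most $1/\beta$ at each hop of the route, including the hop from $Y$. Each hop has probability at least $c$, so the carrier reaches $X$ with probability at least $e^{-C\Delta}$.

Every cage site has $U\ge h$. The bonds leaving the pocket therefore have total conductance at most $(k+1)\Lambda e^{-\beta h}$, and

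$$G(X,X)\ge\frac{e^{\beta^2+\beta h-1}}{(k+1)\Lambda}.\tag{14}$$

A site serves as $X$ for at most $Cr$ entrances. Multiplying (13), (14) and the probability of following the route, and summing over entrances, gives

$$\tau\ge L\,(1-p)^{C\ell}e^{\Phi-C\Delta}.$$

This is the right inequality in (7), and the theorem is proved. ∎

**Field dependence.** The exponent can be evaluated in closed form at both ends of the field range.

**Corollary.** *With $\kappa=(2R+1)^3-5/2$,*

$$\Phi=\frac{\beta^2}2+\frac{2\sqrt{2R}}3\,\beta^{3/2}F^{1/2}-\kappa R\beta F+O(\beta^{1/2}F^{3/2})\qquad(F\le\beta),\tag{15}$$

$$\Phi=R\beta\,(F_s-F)_+,\qquad F_s=\frac{(n+1)\beta}{2nR}\qquad(F\ge\beta/n).\tag{16}$$

*Proof.* Put $\psi(j)=(h-jF)_+^2$, which is nonincreasing in $j$. Telescoping the ridge terms of (5) gives

$$2(I_{k+1}-I_k)\ge(n-1)\psi(k+R+1)-\psi(k+1).$$

Since $n-1\ge8$, the right side can be negative only if $0<h-(k+1)F<2RF$. This happens for at most $2R$ values of $k$, and it is then at least $-4R^2F^2$. Hence $I=I_0+O(F^2)$.

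For $h\ge0$ the trapezoidal rule gives

$$\sum_{i\ge0}(h-iRF)_+^2=\frac{h^3}{3RF}+\frac{h^2}{2}+O(hF+F^2),$$

and so

$$I(h)=\frac{h^3}{6RF}+\frac\kappa2h^2+O(hF+F^2).$$

Negative $h$, and the positive part in (6), change $\Phi$ by at most $O(F^2)$. We may therefore restrict to $0\le h\le\sqrt{6R\beta F}$, where the error above is $O(\beta^{1/2}F^{3/2})$. With $h_0=\sqrt{2R\beta F}$,

$$\beta h-\frac{h^3}{6RF}-\frac\kappa2h^2=\frac23\beta h_0-\frac{(h-h_0)^2(h+2h_0)}{6RF}-\frac\kappa2h^2 .$$

Using $h+2h_0\ge2h_0$ and $h^2\ge h_0^2+2h_0(h-h_0)$, the maximum exceeds the value at $h_0$ by at most $\frac34\kappa^2RFh_0$. This proves (15).

For (16), note that $I(h)\ge\frac n2(h+RF)_+^2$ for all $h$. Hence $\beta h-I(h)\le\beta^2/(2n)-R\beta F$. If $F\ge\beta/n$, equality holds at $h=\beta/n-RF$, where only the layer $j=R$ contributes to (5). ∎

Equations (7) and (15) give Eq. (1), with remainder $O(\beta^{1/2}(\ln\beta)^{3/2})$. The $E^{1/2}$ term is the leading field dependence throughout $(\ln\beta)^{3/2}/\beta\ll F\ll\beta$. It has the Poole–Frenkel form with a negative sign, because a stronger field shortens the ridge needed to feed a cage of given height.

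The function $I$ is homogeneous of degree two in $(h,F)$, so $\Phi/\beta^2$ depends only on $F/\beta$. By (15) it tends to $1/2$ from above as $F/\beta\to0$. By (16) it is below $1/2$ for $F/\beta\ge1/n$. The mobility therefore has its minimum at a field $qEa$ of order $\sigma^2/k_BT$.

For $\beta/n\le F\le F_s$, the leading part of $\ln\mu$ is linear in $E$, with slope $qRa/k_BT$. A linear dependence was also inferred from simulations in [6]. Above $F_s$ the velocity is no longer activated, since $\ln v=O((\ln\beta)^{3/2})$. For $R=3$ the saturation field is $qEa=\frac{25}{147}\,\sigma^2/k_BT$.

**Influence of the ordered regions.** The exponent $\Phi$ contains none of $p$, $m$, $s$ and $D$. At fixed field, two films with different fixed concentrations below 100% have mobilities whose ratio is $e^{o(1/T)}$. The ordered regions thus change neither the effective disorder nor the activation energy, and they do not shift $F_s$ to leading order.

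By (7), a gain of order $e^{c\beta}$ at fixed field requires a host fraction as small as $e^{-c'\sqrt\beta}$, for some $c'>0$. A fully ordered film, on the other hand, obeys the theorem with $\sigma$ replaced by $s\sigma$, so that $\ln\mu\simeq-s^2\beta^2/2$. The limits $p\to1$ and $T\to0$ do not commute. This agrees qualitatively with the observation in [3] that the mobility at 80% concentration is still well below that of the ordered phase.

**Temperature dependence.** At fixed field, $\ln\mu/\beta^2\to-1/2$ for every $p<1$, so a $1/T$ law cannot persist to low temperature. For fixed $F_1<F_2$, the slope of the Poole–Frenkel plot is

$$\frac{\ln\mu(F_2)-\ln\mu(F_1)}{\sqrt{F_2}-\sqrt{F_1}}=-\frac{2\sqrt{2R}}3\,\beta^{3/2}+O(\beta).$$

The $1/T^2$ fits to this slope in [1,3] therefore describe only an intermediate range of temperature.

These statements are asymptotic, and the constants in (7) are large. They do not give numerical values at $\beta\approx3.5$ and $2\gamma a=10$, and they do not contradict the data of [3] at those parameters. The proof uses a fixed hopping range and the rate (2), and the coefficients depend on $R$. Unlimited range, other rates and the ohmic regime $qEa<k_BT$ are not covered.

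## Conclusion

We obtained matching upper and lower bounds on the low temperature mobility of the three-dimensional GDM with ordered regions, uniformly from $qEa=k_BT$ to beyond saturation. Transport is limited by a deep host site inside a cage that is fed by a ridge of raised sites. The cost of this trap fixes the $T^{-2}$, $T^{-3/2}$ and $T^{-1}$ terms of $\ln\mu$ at fixed field, the linear high field law and the saturation field. All of these are independent of the morphology at any fixed concentration of ordered regions below 100%.
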